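\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ty}{\tilde y}

\title{\bf Finite $XXZ$ chain\\ with two arbitrary boundary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homogeneous $XXZ$ chain of finite length is studied with an arbitrary
magnetic field at each end. The two fields are not related by any constraint.
For generic fields we give the eigenvectors as explicit integrals and prove
that the transfer matrix has simple spectrum. In every non-degenerate
eigenstate we derive $m$-fold integral representations for the correlation
functions of the first $m$ sites. Outside an explicit exceptional set of
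fields, they cover a basis of all $4^m$ local operators. The formulae contain
no cut-off and no Bethe roots. The state enters only through its transfer
matrix eigenvalue.
\end{abstract}

\section{Introduction}

The open $XXZ$ chain is integrable for all values of the six components of
its boundary fields \cite{Sk,DG}. Its correlation functions are known in much
less generality than its spectrum. This paper computes them on the finite
chain, with all six components free.

For longitudinal fields, integral representations were found on the
half-infinite chain in \cite{JKKKM}. The finite chain was treated by Fujii
and Wadati \cite{FW} in the massive regime, and by Kojima \cite{Ko} in the
critical regime $-1<\Delta<1$. They used free fields to solve the boundary
quantum Knizhnik--Zamolodchikov (KZ) equation with zero shift. The correlation
functions of \cite{Ko} are evaluated with a cut-off, whose removal is not
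controlled there. Longitudinal fields were later treated by the algebraic
Bethe ansatz \cite{KKMNST}.

The closest results for non-longitudinal fields are the following. Niccoli and
Terras \cite{NT1,NT2} computed a subclass of the correlation functions, when
one field is fixed or the two fields obey Nepomechie's constraint \cite{Ne}.
The other local operators shift the gauge parameter of the separated basis and
were left out. In \cite{NT3} they obtained all correlation functions for one
special longitudinal value of the field at site $1$. For unconstrained fields,
Bargheer, Batmunkh and Ryan \cite{BBR} obtained the one-point functions at the
two end sites. They assume that the spectrum of the homogeneous chain is
non-degenerate, and remark that this had been proved only with
inhomogeneities.

We remove the restrictions on the fields and on the operators together
(Theorems \ref{T2} and \ref{T3}), and we prove the non-degeneracy
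(Theorem \ref{T1}). Two observations make this possible. First, a separated
state can be contracted with an \emph{arbitrary} covector on its first site at
the cost of one integration. We do this to the left and right eigenvectors, in
such a way that their gauge parameters agree at the end. Second, the boundary
admits two gauges, and the operators reached from the two together span all
local operators. Unlike \cite{KKMNST,NT1,NT2,NT3}, we do not treat the limit of
infinite length.

We build on Baxter's vertex--face vectors \cite{Bax} and on the separation of
variables for the open chain \cite{FKN,KMNT,MN}. The determinant in our
integrand has analogues for the periodic chain \cite{DGHK,JMS}. Simplicity of
the spectrum of the homogeneous periodic $XXX$ chain is due to \cite{MTV}.

Section 2 sets up the model. Section 3 constructs the eigenvectors, and
Section 4 derives the correlation functions. Appendix A proves an
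interpolation formula, and Appendix B a determinant formula.

\section{Boundary quantum KZ-equation}

Let $V={\mathbb C}v_+\oplus{\mathbb C}v_-$. The Hamiltonian on
$V^{\otimes N}$ is
\begin{equation}
{\cal H}_F=-\frac12\sum_{n=1}^{N-1}
(\sigma_n^x\sigma_{n+1}^x+\sigma_n^y\sigma_{n+1}^y
+\Delta\sigma_n^z\sigma_{n+1}^z)
+\vec h_1\cdot\vec\sigma_1+\vec h_N\cdot\vec\sigma_N .
\end{equation}
We write $\Delta=\ch\eta$ and assume throughout that $\Delta\ne0,\pm1$. All
parameters may be complex. By the \emph{physical case} we mean the critical
regime $\eta\in i{\mathbb R}$ with real fields. Put
\[
b=\begin{pmatrix}b^z&b^+\\ b^-&-b^z\end{pmatrix}
=-\frac{2\,\vec h_N\cdot\vec\sigma}{\sh\eta},\qquad
\bar b=-\frac{2\,\vec h_1\cdot\vec\sigma}{\sh\eta}.
\]
A sign $\pm$ inside $\sh$ stands for the product over both signs. We use
\begin{gather*}
X(u)=\tfrac12\ch(2u+\eta),\qquad f(u)=\frac{\sh(u+\eta)}{\sh u},\\
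[u,v]=X(u)-X(v)=\sh(u-v)\sh(u+v+\eta).
\end{gather*}
The $R$-matrix and the $K$-matrix are
\begin{gather}
R(u)=\begin{pmatrix}\sh(u+\eta)&&&\\&\sh u&\sh\eta&\\
&\sh\eta&\sh u&\\&&&\sh(u+\eta)\end{pmatrix},\\
K(u)=\begin{pmatrix}\ch u+b^z\sh u&b^+\sh u\ch u\\
b^-\sh u\ch u&\ch u-b^z\sh u\end{pmatrix}.
\end{gather}
They satisfy the Yang--Baxter and boundary Yang--Baxter equations
\cite{Sk,DG}. Moreover $R(u)R(-u)=\sh(\eta\pm u)$ and $K(u)K(-u)=d(u)$, where
$d(u)=\det K(u)$. Near $u=0$ let $\kappa(u)=\sqrt{d(u)}$, an even function
with $\kappa(0)=1$. Replacing $b$ by $\bar b$ defines $\bar K$ and $\bar d$.

The proofs use small inhomogeneities $\beta=(\beta_1,\dots,\beta_N)$. Set
\begin{gather}
U(u|\beta)=R_{01}(u+\beta_1)\cdots R_{0N}(u+\beta_N)K_0(u)
R_{0N}(u-\beta_N)\cdots R_{01}(u-\beta_1),\nonumber\\
\tau(u)=\tr_0\bar K_0(u+\eta)U(u|\beta),\qquad
a(u)=\prod_{k=1}^N\sh(u+\eta\pm\beta_k),\\
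T(u)=\frac{\sh(2u+\eta)}{\sh(2u+2\eta)}\,\frac{\tau(u)}{a(u)}.\nonumber
\end{gather}
We use the following standard facts \cite{Sk,CYSW1,FKN}. The operators
$\tau(u)$ commute. They form a polynomial in $X(u)$ of degree at most $N+2$,
with
\begin{equation}\label{data}
\begin{gathered}
\tau(u)=(b^+\bar b^-+b^-\bar b^+)X(u)^{N+2}+\cdots,\\
\tau(0)=2\ch\eta\;a(0),\qquad
\tau(\tfrac{\pi i}2)=-2\ch\eta\;b^z\bar b^z\,a(\tfrac{\pi i}2).
\end{gathered}
\end{equation}
At $\beta=0$ we have
${\cal H}_F=-\frac12\sh\eta\;T'(0)-\frac12(N-1)\Delta$.

Let $\Lambda(u)$ be a joint eigenvalue of the $\tau(u)$. We put
\begin{equation}\label{lam}
L(u)=\frac{\Lambda(u)}{\sh(2u+2\eta)},\qquad
\lambda(u)=\frac{\sh(2u+\eta)L(u)}{a(u)} .
\end{equation}
Thus $\lambda$ is the eigenvalue of $T$, and $\lambda(0)=1$. We call $\Lambda$
\emph{simple} if its joint generalized eigenspace has dimension one. Every
algebraically simple level of ${\cal H}_F$ gives a simple $\Lambda$.

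In the physical case, with $\beta$ real and $u$ imaginary, $\tau(u)$ is
Hermitian. Indeed the $K$-matrices are then Hermitian, and
$R(u+\beta_k)^\dagger=-R(u-\beta_k)$.

Let $\beta$ be generic and let $x$ be a signed permutation of $\beta$. To the
exchange of $x_j$ and $x_{j+1}$ attach the operator
$P_{j,j+1}R_{j,j+1}(x_j-x_{j+1})/\sh(x_j-x_{j+1}+\eta)$, where $P$ is the
transposition. To the move $x_N\to-x_N$ attach $K_N(x_N)/\kappa(x_N)$. These
operators obey the Coxeter relations of type $B_N$. So their product
$\pi(x\leftarrow\beta)$ along a sequence of moves from $\beta$ to $x$ does not
depend on the sequence. With an additional site $0$ we have
\begin{equation}\label{Upi}
U(u|\beta)=\kappa(u)a(u)\,\pi\bigl((-u,\beta)\leftarrow(u,\beta)\bigr).
\end{equation}
Hence $\pi(x\leftarrow\beta)$ intertwines $U(u|\beta)$ with $U(u|x)$, and
likewise the two transfer matrices.

Let $x^{(k)}$ be $x$ with the sign of $x_k$ reversed. From $R(0)=\sh\eta\,P$
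we get
\begin{equation}\label{Ubeta}
U(\beta_1|\beta)=\sh\eta\;R_{01}(2\beta_1)P_{01}\,
U_1(\beta_1|\beta_2,\dots,\beta_N),
\end{equation}
where site $1$ is the auxiliary space of $U_1$. A direct calculation gives
$\tr_0\bar K_0(u+\eta)R_{01}(2u)P_{01}=\sh(2u+2\eta)\bar K_1(u)$. Therefore
\begin{equation}\label{KZ}
T(\beta_1)=\kappa(\beta_1)\,\bar K_1(\beta_1)\,
\pi(\beta^{(1)}\leftarrow\beta).
\end{equation}
Up to scalars, $T(\beta_1),\dots,T(\beta_N)$ are thus the operators of the
boundary quantum KZ equation with zero shift, which is the starting point of
\cite{FW,Ko}.

Finally, consider the anti-automorphism $M\mapsto\Sigma M^t\Sigma$ with
$\Sigma=(\sigma^z)^{\otimes N}$. It maps $\tau(u)$ to the transfer matrix of
the \emph{dual chain}, whose parameters are obtained by
\begin{equation}\label{dual}
\beta\to-\beta,\qquad b^\pm\to-b^\mp,\qquad \bar b^\pm\to-\bar b^\mp .
\end{equation}
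It turns left eigenvectors into right eigenvectors of the dual chain.

\section{Eigenvectors}

Fix an eigenvector $y=(y_+,y_-)^t$ of $\bar b-\sigma^z$, with eigenvalue
$\zeta$. Set
\begin{gather}
y(t)=\begin{pmatrix}y_+e^{t/2}\\ y_-e^{-t/2}\end{pmatrix},\qquad
\ty(t)=(y_-e^{-t/2},\,-y_+e^{t/2}),\nonumber\\
\bar\kappa(u)=\ch^2u-\bar b^z\sh^2u-\zeta\sh u\ch u,\\
g(t)=(1+b^z)y_+y_-+\tfrac12b^+y_-^2e^{-t}-\tfrac12b^-y_+^2e^{t},\qquad
g_l=g\bigl((N+1-2l)\eta\bigr).\nonumber
\end{gather}
Multiplying out, we find $\bar\kappa(u)\bar\kappa(-u)=\bar d(u)$ and
\begin{equation}\label{yK}
\ty(u)\bar K(u)=\bar\kappa(u)\ty(-u),\qquad
\ty(t-u)K(u)y(t+u)=g(t)\sh2u .
\end{equation}
For the dual chain we exchange $y_+$ and $y_-$. This replaces
$\zeta,\bar\kappa(u),g(t)$ by $-\zeta,\bar\kappa(-u),g(-t)$.

Each integration below consists of a small circle around $0$ and three point
masses. For $\rho$ holomorphic near $0$ we define
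\begin{multline}\label{mu}
\int d\mu_{\rho,t}(w)F(w)=\oint\frac{dw}{2\pi i}\frac{\rho(w)}{\sh2w}F(w)
+\frac{b^z}2F(\tfrac{\pi i}2)\\
+\frac{b^+y_-}{4y_+}e^{-t}F(+\infty)-\frac{b^-y_+}{4y_-}e^{t}F(-\infty).
\end{multline}
In our integrands $F(\pm\infty)$ contains a factor $y_\pm$. It is cancelled
against the denominator first, so $y_+y_-=0$ is allowed. We write $\mu$ for
$\mu_{\rho,t}$ with
\[
\rho(w)=\lambda(w)/\bar\kappa(w),\qquad t=(N-1)\eta .
\]
In a multiple integral the circles are nested, with $|w_j|>|w_k|$ for $j<k$.
They enclose the points $\pm\beta_l$. The variables are coupled by
\begin{equation}
\theta(w,w')=\frac{f(w+w')}{f(w-w')} .
\end{equation}
At the point masses the second argument is evaluated first. That is,
$\theta(w,\frac{\pi i}2)=1$ and $\theta(w,\pm\infty)=e^{\pm2\eta}$ for every
$w$.

\begin{theorem}\label{T1}
Let $\beta=0$ and $g_1\cdots g_N\ne0$. For every eigenvalue $\Lambda$ the
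eigenspace is one-dimensional, and it is spanned by
\begin{equation}\label{vec}
\int\prod_{j=1}^Nd\mu(w_j)\prod_{j<k}\theta(w_j,w_k)\;
\bigotimes_{j=1}^N\frac{f(w_j)^{N-j}}{\sh w_j}\,
y\bigl(2w_j-(j-1)\eta\bigr).
\end{equation}
In the physical case there are $2^N$ eigenvalues, all simple.
\end{theorem}

By analyticity the spectrum at $\beta=0$ is then also simple for generic
complex parameters. The condition $g_1\cdots g_N\neq0$ will not be needed in
Section 4.

We first work at \emph{generic} parameters. This means that the
$\pm\beta_k$ are small and distinct, that $y_+y_-\ne0$, and that
$g_1\cdots g_N\ne0$. The pairs $(\bar b,[y])$ form an affine bundle over
${\mathbb P}^1$. So the parameter space is a connected complex manifold, and
generic points are dense. The statements of our theorems do not depend on the
scale of $y$, and we normalize $y_+y_-=1$.

\medskip
\noindent{\it Separated bases.}
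We need chains of any length $n\ge0$, with the same $K$ at the right end. For
a signed permutation $x$ of their inhomogeneities $\beta$, put
\begin{equation}
\begin{aligned}
\langle x|_s&=\Bigl(\bigotimes_{k=1}^n\ty\bigl(s+x_k+(k-1)\eta\bigr)\Bigr)
\pi(x\leftarrow\beta),\\
|x\rangle_s&=\pi(\beta\leftarrow-x)
\bigotimes_{k=1}^ny\bigl(s-x_k-(k-1)\eta\bigr).
\end{aligned}
\end{equation}
These are versions of the bases of \cite{FKN,MN}. Duality maps $|x\rangle_s$
to $\langle x|_{-s}$. By (\ref{vf1}), both are symmetric in $x_1,\dots,x_n$,
so we may take $x_k=\pm\beta_k$. On the chain $(u,\beta)$ of length $n+1$,
equation (\ref{Upi}) gives
\begin{equation}\label{rec}
\langle u,x|_s=\ty(s+u)\otimes\langle x|_{s+\eta},\qquad
\langle -u,x|_s=\frac{C(u)}{\kappa(u)a(u)},
\end{equation}
where $C(u)=\bigl(\ty(s-u)\otimes\langle x|_{s+\eta}\bigr)U(u|\beta)$. Let
\[
B_x(u)=\prod_{k=1}^n[u,x_k],\qquad
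F_x(u)=\frac{a(u)}{B_x(u)}=\prod_{k=1}^nf(u-x_k).
\]

\begin{lemma}\label{L1}
We have
\begin{gather}
C(u)\bigl(y(s+u)\otimes1\bigr)=g(s+n\eta)\sh2u\;B_x(u)\,
\langle x|_{s-\eta},\label{Bact}\\
\frac{C(u)}{\sh2u\;B_x(u)}=\sum_w\frac{\ty(s+2w-u)}{\sh(u-w)}\otimes r_w .
\label{Aact}
\end{gather}
Here $w$ runs over $x_1,\dots,x_n,0,\frac{\pi i}2,+\infty,-\infty$, and
\[
r_{x_k}=\frac{\kappa(x_k)}{\sh2x_k}
\mathop{\rm Res}_{w=x_k}F_x(w)\;\langle x^{(k)}|_{s+\eta}.
\]
At the last four points $r_w=c_wF_x(w)\langle x|_{s+\eta}$, where
$c_0=\frac12$ and the other $c_w$ are the point masses in (\ref{mu}) with
$t=s+n\eta$.
\end{lemma}

The proof is in Appendix A. A first consequence is the orthogonality relation
\begin{equation}\label{orth}
\langle x|_s\,|x'\rangle_s=\delta_{x,x'}
\prod_{k=1}^n\frac{-\sh2x_k\;g(s+(n+1-2k)\eta)}{\kappa(x_k)}
\prod_{j<k}\frac1{f(-x_j-x_k)} .
\end{equation}
To see it, note that the left side involves only $\pi(x\leftarrow-x')$. If
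$x\ne x'$, we may reorder so that $x_1'=-x_1$. Then $\pi$ acts trivially on
the first site, which contributes $\ty(s+x_1)y(s+x_1)=0$. If $x=x'$, take $-x$
as the inhomogeneities and remove the first site by (\ref{rec}) and
(\ref{Bact}) with $u=-x_1$. Induction on $n$ gives (\ref{orth}). For every
pair $(n,s)$ used below, the factors $g$ in (\ref{orth}) are among
$g_1,\dots,g_N$. So the $\langle x|_s$ form a basis.

On the chain of length $N$, equations (\ref{KZ}) and (\ref{yK}) and the
symmetry in $x$ give
$\langle x|_0T(x_k)=\kappa(x_k)\bar\kappa(x_k)\langle x^{(k)}|_0$. Hence every
eigenvalue satisfies
\begin{equation}\label{inv}
\lambda(\beta_k)\lambda(-\beta_k)=d(\beta_k)\bar d(\beta_k),
\end{equation}
and its eigenvector $\Psi$ is fixed up to scale by
\begin{equation}\label{wave}
\langle x|_0\Psi=\prod_{k=1}^Nq(x_k),\qquad
\kappa(w)q(-w)=\frac{\lambda(w)}{\bar\kappa(w)}\,q(w)\quad(w=\pm\beta_k).
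\end{equation}
There are generic points at which $\tau$ is Hermitian: take the physical case
with $\beta$ real, $\vec h_N=0$ and $\vec h_1\ne0$ transverse. At such a point
there are $2^N$ distinct eigenvalues. By analyticity this holds on a dense open
set, and from now on we include it in the word generic.

\medskip
\noindent{\it Removal of one site.}
The next lemma is the main step. Its two formulae play the roles of the two
components of the vertex operator in \cite{Ko}.

\begin{lemma}\label{L2}
Let $\Psi$ be a vector of the chain $(u,\beta_1,\dots,\beta_n)$ with
$\langle x_0,x|_s\Psi=\prod_{k=0}^nq(x_k)$. Let $\rho$ be holomorphic on and
inside the circle, with $\rho(0)=1$ and $\kappa(w)q(-w)=\rho(w)q(w)$ at the
enclosed points $w=\pm u,\pm\beta_k$. Then, for every covector $\phi$ on $V$,
\begin{gather}
\langle x|_{s+\eta}\bigl(\ty(s+u)\otimes1\bigr)\Psi
=q(u)\prod_{k=1}^nq(x_k),\label{step0}\\
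\begin{split}
&g(s+n\eta)\,\langle x|_{s-\eta}(\phi\otimes1)\Psi\\
&\qquad=q(u)\int d\mu_{\rho,s+n\eta}(w)\,
\frac{\phi\,y(s+2w-u)}{\sh(w-u)}\prod_{k=1}^nq(x_k)f(w-x_k).
\end{split}\label{step1}
\end{gather}
\end{lemma}

\begin{proof}
Equation (\ref{step0}) is (\ref{rec}). Since
$\ty(s+2w-u)y(s+u)=2\sh(u-w)$, comparison of (\ref{Bact}) and (\ref{Aact})
gives $2\sum_wr_w=g(s+n\eta)\langle x|_{s-\eta}$. Any three covectors on $V$
are linearly dependent. In our case the relation is
\[
\bigl(\phi\,y(s+u)\bigr)\,\ty(s+2w-u)
=2\sh(u-w)\,\phi+\bigl(\phi\,y(s+2w-u)\bigr)\,\ty(s+u).
\]
Multiply (\ref{Aact}) by $\phi\,y(s+u)$ and insert this relation. We obtain
\begin{multline*}
g(s+n\eta)\,\phi\otimes\langle x|_{s-\eta}
=\phi\,y(s+u)\,\frac{\kappa(u)F_x(u)}{\sh2u}\,\langle-u,x|_s\\
+\sum_w\frac{\phi\,y(s+2w-u)}{\sh(w-u)}\;\ty(s+u)\otimes r_w .
\end{multline*}
Now apply both sides to $\Psi$ and use (\ref{rec}). The first term becomes the
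residue at $w=u$ in (\ref{step1}). The terms $w=x_k$ and $w=0$ become the
residues at those points. The remaining three terms are the point masses.
\end{proof}

For fixed $w$, the integrand of (\ref{step1}) is again a product wave function.
It has $q(\cdot)f(w-\cdot)$ in place of $q$, and
$\rho(\cdot)\theta(w,\cdot)$ in place of $\rho$. The new $\rho$ equals $1$ at
the origin and is holomorphic on and inside the smaller circles. So the lemma
can be iterated under the integral. The parameter $t=s+n\eta$ is unchanged by
(\ref{step0}) and is lowered by $2\eta$ by (\ref{step1}). Our convention for
$\theta$ accounts for this exactly:
\[
d\mu_{\rho\theta(w,\cdot),\,t-2\eta}(w')=\theta(w,w')\,d\mu_{\rho,t}(w').
\]

Let $A\subset\{1,\dots,m\}$ with $m\le N$, and put
\begin{equation}
s_j(A)=\bigl(j-1-2\,\#\{k\in A\,|\,k<j\}\bigr)\eta .
\end{equation}
For $j\in A$ let $\phi_j$ be any covector. For $j\notin A$ let
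$\phi_j=\ty(s_j(A)+\beta_j)$. Start from (\ref{wave}), and use (\ref{step1}) at
the sites in $A$ and (\ref{step0}) at the others. For
$x=(x_{m+1},\dots,x_N)$ the result is
\begin{multline}\label{iter}
g_1\cdots g_{|A|}\;\langle x|_{s_{m+1}(A)}
(\phi_1\otimes\cdots\otimes\phi_m\otimes1)\Psi\\
=\prod_{j=1}^mq(\beta_j)\int\prod_{j\in A}d\mu(w_j)\;\Phi_A(w)
\prod_{k>m}\Bigl(q(x_k)\prod_{j\in A}f(w_j-x_k)\Bigr),
\end{multline}
where
\begin{equation}\label{Phi}
\Phi_A(w)=\prod_{j\in A}\Bigl(
\frac{\phi_j\,y(s_j(A)+2w_j-\beta_j)}{\sh(w_j-\beta_j)}
\prod_{k=j+1}^mf(w_j-\beta_k)\Bigr)
\prod_{\substack{j<k\\ j,k\in A}}\theta(w_j,w_k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $m=N$ and $A=\{1,\dots,N\}$, and denote the integral in (\ref{iter}) by
${\cal I}[\lambda]$. We have $\prod_jq(\beta_j)=\langle\beta|_0\Psi$, and at
generic parameters the eigenvectors form a basis. Hence
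\[
g_1\cdots g_N\;\phi_1\otimes\cdots\otimes\phi_N
=\langle\beta|_0\;{\cal I}[T],
\]
where the commuting operators $T(w)$ replace $\lambda(w)$. With the circles
fixed, both sides are continuous in all parameters. So the identity holds at
$\beta=0$ for all fields. Apply it to any eigenvector $\Psi$. It shows that
$g_1\cdots g_N\Psi$ is $\langle\beta|_0\Psi$ times the vector (\ref{vec}).
This proves the first statement. The second follows from Hermiticity.
\end{proof}

\noindent{\it The eigenvalues.}
Let ${\cal E}$ be the $N$-dimensional affine space of polynomials $\Lambda$ in
$X(u)$, of degree at most $N+2$, that satisfy (\ref{data}). Define $L$ and
$\lambda$ on ${\cal E}$ by (\ref{lam}). Relation (\ref{inv}) and its homogeneous
form are known \cite{FKN,CYSW2}. We need them together with multiplicities.

\begin{proposition}\label{P1}
Let $\beta=0$, and let the fields be arbitrary. The eigenvalues of $\tau$ are
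the solutions $\Lambda\in{\cal E}$ of the $N$ quadratic equations
\begin{equation}\label{hom}
\lambda(u)\lambda(-u)=d(u)\bar d(u)+O(u^{2N+2}),
\end{equation}
with the same multiplicities. If $\Lambda$ is simple, then the linear map
\begin{equation}\label{lin}
p\longmapsto\Bigl(\text{coefficients of }u,u^3,\dots,u^{2N-1}
\text{ in }p(X(u))/L(u)\Bigr)
\end{equation}
is invertible on the polynomials of degree less than $N$.
\end{proposition}

\begin{proof}
Put $z=\sh^2u$ and $z_k=\sh^2\beta_k$. For $\Lambda\in{\cal E}$ and small
$\beta$, the function
$\bigl(\lambda(u)\lambda(-u)-d(u)\bar d(u)\bigr)/\sh^22u$ is holomorphic in $z$
near $0$. Require it to vanish modulo $\prod_k(z-z_k)$. This gives $N$
quadratic equations on ${\cal E}$, which depend holomorphically on the
parameters. They are (\ref{inv}) for generic $\beta$ and (\ref{hom}) for
$\beta=0$.

The directions in ${\cal E}$ are $\sh2u\,\sh(2u+2\eta)\,p(X(u))$ with
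$\deg p<N$. The quadratic part of the equations is a unit times
$p(X(u))p(X(-u))$. Since $X'(0)\ne0$, it is $O(u^{2N})$ only for $p=0$. So for
small $\beta$ there are no solutions at infinity. By B\'ezout's theorem there
are $2^N$ solutions counted with multiplicity, and this multiset depends
continuously on the parameters. At generic parameters it consists of the $2^N$
distinct eigenvalues. The multiset of eigenvalues is also continuous, so the
two always coincide.

A simple eigenvalue is therefore a solution of multiplicity one, and the
differential of the equations is invertible there. This differential is
\[
p\longmapsto\frac{\lambda(u)\lambda(-u)}{\sh2u}
\Bigl(\frac{p(X(u))}{L(u)}-\frac{p(X(-u))}{L(-u)}\Bigr)
\quad\bmod\ \prod_k(z-z_k).
\]
As $\lambda(u)\lambda(-u)$ is a unit, (\ref{lin}) is invertible.
\end{proof}

\section{Correlation Functions}

Let $\beta=0$ and let $\Lambda$ be simple, with right and left eigenvectors
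$\Psi$ and $\bar\Psi$. We compute
$\langle O\rangle=\bar\Psi O\Psi/\bar\Psi\Psi$. In the physical case one may
take $\bar\Psi=\Psi^\dagger$.

By Proposition \ref{P1} there is a unique polynomial $p_w$ of degree less than
$N$ such that
\begin{equation}\label{G}
G(w,u)=\frac{a(w)}{L(u)}\Bigl(\frac1{[w,u]}+p_w(X(u))\Bigr)
\end{equation}
contains none of the powers $u,u^3,\dots,u^{2N-1}$. Write
$G(w,u)=\sum_{k=0}^{N-1}G_k(w)\sh^{2k}u+O(u^{2N})$. For $1\le m\le N$ set
\begin{equation}\label{D}
D_m(w_1,\dots,w_m)=\frac{\prod_{j=1}^m\sh^{2m}w_j}{\prod_{j<k}[w_j,w_k]}\;
\det_{1\le j,k\le m}G_{k-1}(w_j).
\end{equation}
The proof below shows that $D_m$ is a symmetric polynomial in the $\coth w_j$.
It is therefore well defined at the point masses. Let $\mu^*$ be the measure
$\mu$ of the dual chain:
\begin{multline}
\int d\mu^*(w)F(w)=\oint\frac{dw}{2\pi i}
\frac{\lambda(w)F(w)}{\bar\kappa(-w)\sh2w}+\frac{b^z}2F(\tfrac{\pi i}2)\\
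-\frac{b^-y_+}{4y_-}e^{-(N-1)\eta}F(+\infty)
+\frac{b^+y_-}{4y_+}e^{(N-1)\eta}F(-\infty).
\end{multline}

\begin{theorem}\label{T2}
Let the boundary fields be arbitrary and let $\Lambda$ be simple. Take
$A,A^*\subset\{1,\dots,m\}$ with $|A|+|A^*|=m$. Let the covectors $\phi_j$
$(j\in A)$ and the vectors $\psi_j$ $(j\in A^*)$ be arbitrary, and put
\[
\phi_j=\ty(s_j(A))\quad(j\notin A),\qquad
\psi_j=y(-s_j(A^*))\quad(j\notin A^*).
\]
Then the operator $O=\psi_1\phi_1\otimes\cdots\otimes\psi_m\phi_m$ on the first
$m$ sites has the expectation value
\begin{align}
\langle O\rangle={}&\int\prod_{j\in A}d\mu(w_j)\prod_{j\in A^*}d\mu^*(w_j^*)\;
D_m\bigl(\{w_j\}_{j\in A},\{w_j^*\}_{j\in A^*}\bigr)\nonumber\\
&\times\prod_{j\in A}\frac{\phi_j\,y(s_j(A)+2w_j)}{\sh w_j}f(w_j)^{m-j}
\prod_{\substack{j<k\\ j,k\in A}}\theta(w_j,w_k)\label{main}\\
&\times\prod_{j\in A^*}
\frac{\ty(-s_j(A^*)-2w_j^*)\,\psi_j}{\sh w_j^*}f(w_j^*)^{m-j}
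\prod_{\substack{j<k\\ j,k\in A^*}}\theta(w_j^*,w_k^*).\nonumber
\end{align}
\end{theorem}

\begin{proof}
A simple eigenvalue and its projector continue holomorphically to nearby
parameters. We first take these parameters generic, and add $\beta_j$ to the
arguments of the prescribed $\phi_j$ and $\psi_j$.

By duality $\bar\Psi|x\rangle_0=\prod_kq^*(x_k)$, where
$\kappa(w)q^*(-w)=\lambda(w)q^*(w)/\bar\kappa(-w)$. By (\ref{inv}) we can
normalize so that, for $w=\pm\beta_k$,
\begin{equation}\label{norm}
\kappa(w)q(w)q^*(w)=\lambda(-w),\qquad\text{and then}\qquad
q(w)q^*(-w)=\bar\kappa(w).
\end{equation}
For a set $I$ of sites and a function $\varphi$, put
\begin{equation}\label{Z}
Z_I[\varphi]=\sum_{x_k=\pm\beta_k\ (k\in I)}\ \prod_{k\in I}
\frac{\lambda(-x_k)\varphi(x_k)}{-\sh2x_k}
\prod_{\substack{j<k\\ j,k\in I}}f(-x_j-x_k).
\end{equation}
We omit the index when $I$ is the whole chain. Equations (\ref{orth}) and
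(\ref{norm}) give $\bar\Psi\Psi=Z[1]/(g_1\cdots g_N)$.

The numerator $\bar\Psi O\Psi$ is the pairing of
$\bar\Psi(\psi_1\otimes\cdots\otimes\psi_m\otimes1)$ with
$(\phi_1\otimes\cdots\otimes\phi_m\otimes1)\Psi$ on the sites
$I=\{m+1,\dots,N\}$. Formula (\ref{iter}) gives the second vector against
$\langle x|_{s_{m+1}(A)}$. The same formula for the dual chain gives the first
against $|x\rangle_{-s_{m+1}(A^*)}$. The condition $|A|+|A^*|=m$ says exactly
that $s_{m+1}(A)=-s_{m+1}(A^*)$. So (\ref{orth}) applies.

Three groups of factors $g_l$ appear in the denominator. Formula (\ref{iter})
gives those with $l\le|A|$, its dual gives those with $l>N-|A^*|$, and
(\ref{orth}) gives those in between. They cancel against the factors in
$\bar\Psi\Psi$. Using (\ref{norm}) we get
\begin{equation}\label{inh}
\langle O\rangle=\prod_{j=1}^m\bar\kappa(\beta_j)
\int\prod_{j\in A}d\mu(w_j)\prod_{j\in A^*}d\mu^*(w_j^*)\;
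\Phi_A(w)\,\Phi^*_{A^*}(w^*)\,\frac{Z_I[\varphi]}{Z[1]} .
\end{equation}
Here $\Phi^*_{A^*}$ is (\ref{Phi}) for the dual chain. It has $-\beta$ in place
of $\beta$, and numerators $\ty(-s_j(A^*)-2w_j^*-\beta_j)\psi_j$. Renaming all
$m$ variables as $w_1,\dots,w_m$, we have $\varphi(x)=\prod_{j=1}^mf(w_j-x)$.

For $\beta\ne0$ define $G$ by (\ref{G}) and the conditions
$G(w,\beta_k)=G(w,-\beta_k)$ for $1\le k\le N$. Equivalently,
$(G(w,u)-G(w,-u))/\sh2u$ vanishes modulo $\prod_k(z-z_k)$. In this form the
linear system for $p_w$ is holomorphic in the parameters, and it is invertible
at $\beta=0$ by Proposition \ref{P1}. So $G$ is holomorphic in the parameters
there. In Appendix B we prove
\begin{equation}\label{ratio}
\frac{Z_I[\varphi]}{Z[1]}=
\frac{\prod_{j,k=1}^m\sh(w_j\pm\beta_k)}{\prod_{j<k}[w_j,w_k]}\;
\frac{\det_{1\le j,k\le m}G(w_j,\beta_k)}{\prod_{j<k\le m}(z_k-z_j)} .
\end{equation}
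In the determinant we may replace $G$ by its even part in $u$, which is a
holomorphic function of $z$. Hence (\ref{ratio}) tends to $D_m$ as the
parameters return to their original values, with $\beta=0$.

By (\ref{Z}), the left side of (\ref{ratio}) is rational in each $e^{2w_j}$. It
is finite at $w_j=\pm\infty$, and its only poles are simple ones at
$w_j=\pm\beta_k$ with $k\in I$. Its numerator has bounded degree, so it
converges coefficientwise. Therefore $D_m$ is a symmetric polynomial in the
$\coth w_j$, and the convergence is uniform on the circles and the point
masses. Thus (\ref{inh}) tends to (\ref{main}).
\end{proof}

We now show that (\ref{main}) gives every correlation function. Assume
\begin{equation}\label{cond}
(\bar b^z-1)^2+\bar b^+\bar b^-\ch^2(l\eta)\ne0\qquad(0\le l\le m-1).
\end{equation}
For $l=0$ this says $\zeta\ne0$. So $\bar b-\sigma^z$ has a second eigenvector
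$y'$, with eigenvalue $-\zeta$, and Theorem \ref{T2} applies to $y'$ as well.
For $\epsilon\in\{\pm1\}^m$ put $t_j=\eta\sum_{k<j}\epsilon_k$ and
\begin{equation}
(\phi_j^\epsilon,\psi_j^\epsilon)=
\begin{cases}(\ty(t_j),\ y(-t_j))&\text{if }\epsilon_j=+1,\\
(\ty'(-t_j),\ y'(t_j))&\text{if }\epsilon_j=-1.\end{cases}
\end{equation}

\begin{theorem}\label{T3}
Under (\ref{cond}), the $4^m$ operators
$\bigotimes_{j=1}^m\psi_j^{\epsilon^*}\phi_j^{\epsilon}$, with
$\epsilon,\epsilon^*\in\{\pm1\}^m$, form a basis of
${\rm End}(V^{\otimes m})$. The expectation value of each of them is a single
integral (\ref{main}), taken with $y$ or with $y'$.
\end{theorem}

\begin{proof}
First, $y(l\eta)$ and $y'(-l\eta)$ are independent for $|l|<m$. If
$\bar b^+\bar b^-=0$ this is clear, because one of $y,y'$ is proportional to
$v_+$ or $v_-$. Otherwise $y_+/y_-$ and $y'_+/y'_-$ are the roots of
$\bar b^-\xi^2-2(\bar b^z-1)\xi-\bar b^+=0$, and (\ref{cond}) says that their
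ratio is not $e^{\pm2l\eta}$.

So for fixed $\epsilon_1,\dots,\epsilon_{j-1}$, the two choices of
$\phi_j^\epsilon$ are independent. By induction on $m$ the covectors
$\bigotimes_j\phi_j^\epsilon$ form a basis. The same holds for the vectors
$\bigotimes_j\psi_j^{\epsilon^*}$. This proves the first statement.

At least $m$ of the $2m$ signs in $\epsilon,\epsilon^*$ are equal. We may assume
that they are $+1$, since otherwise we exchange $y$ with $y'$ and reverse all
signs. Choose $r+r^*=m$ such that $\epsilon$ has at least $r$ plus signs and
$\epsilon^*$ has at least $r^*$. Let the complement of $A$ be the first $r$
positions with $\epsilon_j=+1$. Define $A^*$ from $\epsilon^*$ and $r^*$ in the
same way. Then $|A|+|A^*|=m$. For $j\notin A$ we have $s_j(A)=t_j$, so
$\phi_j^\epsilon$ is the covector prescribed in Theorem \ref{T2}. The same holds
for $\psi_j^{\epsilon^*}$ with $j\notin A^*$. The remaining factors are arbitrary
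in that theorem.
\end{proof}

Condition (\ref{cond}) does not involve $\vec h_N$. In the physical case
$\eta=i\gamma$ it fails only if $h_1^z=0$ and
$4|\vec h_1|^2\cos^2(l\gamma)=\sin^2\gamma$ for some $0\le l<m$. These fields
form at most $m$ circles in ${\mathbb R}^3$. On them Theorem \ref{T2} still
holds, and any expectation value that it does not cover is a limit in
$\vec h_1$. Similarly, for a non-degenerate level of ${\cal H}_F$, the values
$\Delta=0,\pm1$ are reached only as limits.

\medskip
We finally specialize to the longitudinal fields of \cite{Ko}. Take $y=v_+$.
Then $\bar\kappa(u)=e^u(\ch u-\bar b^z\sh u)$, and the masses at infinity
vanish. Let $P_{\epsilon^*;\epsilon}$ be the expectation value of the product of
matrix units $\bigotimes_jE_{\epsilon_j^*\epsilon_j}$. Put
$A=\{j\,|\,\epsilon_j=+\}$ and $A^*=\{j\,|\,\epsilon_j^*=-\}$. By conservation of
spin, $P_{\epsilon^*;\epsilon}=0$ unless $|A|+|A^*|=m$. In that case the
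constant exponentials in (\ref{main}) cancel, because
$\sum_{j\notin A}s_j(A)-\sum_{j\in A}s_j(A)=\frac\eta2((m-2|A|)^2-m)$ takes the
same value for $A$ and $A^*$. We obtain
\begin{multline}
P_{\epsilon^*;\epsilon}=
\int\prod_{j\in A}d\mu(w_j)\frac{e^{w_j}f(w_j)^{m-j}}{\sh w_j}
\prod_{j\in A^*}d\mu^*(w_j^*)\frac{e^{-w_j^*}f(w_j^*)^{m-j}}{\sh w_j^*}\\
\times\prod_{\substack{j<k\\ j,k\in A}}\theta(w_j,w_k)
\prod_{\substack{j<k\\ j,k\in A^*}}\theta(w_j^*,w_k^*)\;D_m(w,w^*).
\end{multline}
In particular
\begin{equation}
\langle\sigma_m^z\rangle=\sum_{\epsilon_1,\dots,\epsilon_m=\pm}
\epsilon_m\,P_{\epsilon;\epsilon}.
\end{equation}
Each term is a finite sum of iterated residues. There are $m$ integrations for
every $N$, where the formula of \cite{Ko} has $N$.

\medskip
\noindent{\it Note.
For longitudinal fields in the physical case, the coefficient of $X^{N+1}$ in
$\tau$ is $(1+b^z)(1+\bar b^z)e^{\eta S}+(1-b^z)(1-\bar b^z)e^{-\eta S}$, with
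$S=\sum_n\sigma_n^z$. If its $N+1$ values are distinct, then every eigenvalue
is simple. Indeed, setting $\bar b^+=1$ makes $\tau$ block triangular with the
same Hermitian diagonal blocks. These have disjoint spectra, so $\tau$ stays
diagonalizable. Theorem \ref{T1} applies to it with $y=(1,2-2\bar b^z)^t$,
because $b^z$ and $\bar b^z$ are imaginary.}

\medskip
\noindent{\it Note.
As a check, take $N=m=1$, $A=\{1\}$ and $A^*=\emptyset$. Then
$E=\lambda'(0)$ is an eigenvalue of $b+\bar b$, and $D_1=1/E$. In (\ref{main})
the circle contributes $\phi(E+\bar b)y/2E$, and the three point masses
contribute $\phi\,b\,y/2E$. The sum is the matrix element of the spectral
projector $\frac12\bigl(1+(b+\bar b)/E\bigr)$, as it must be.}

\appendix
\section{Interpolation Formula}

We prove Lemma \ref{L1}. Componentwise multiplication gives the vertex--face
relations \cite{Bax}
\begin{align}
\ty_0(t)\,\ty_1(t'+\eta)\,R_{01}(t'-t)&=\sh(t'-t+\eta)\,
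\ty_0(t+\eta)\,\ty_1(t'),\label{vf1}\\
\ty_1(t')\,R_{01}(t-t')\,y_0(t)&=\sh(t-t')\,y_0(t+\eta)\,\ty_1(t'-\eta).
\label{vf2}
\end{align}
Since $\pi$ intertwines the operators $U$, we may assume $x=\beta$. Using
(\ref{vf1}) $n$ times, we get
\begin{multline}\label{half}
C(u)=\prod_k\sh(u+\beta_k+\eta)\;
\bigl(\ty(s+n\eta-u)K(u)\otimes\langle\beta|_s\bigr)\\
\times R_{0n}(u-\beta_n)\cdots R_{01}(u-\beta_1).
\end{multline}
Apply this to $y_0(s+u)$. Then (\ref{vf2}), used $n$ times, and (\ref{yK}) give
(\ref{Bact}).

For (\ref{Aact}), multiply both sides on the right by $e^{u\sigma_0^z/2}$. In
the auxiliary space, $C(u)e^{u\sigma_0^z/2}$ has the components
\begin{align*}
C_+&=\langle\beta|_{s+\eta}\bigl(y_-e^{-s/2}e^{u}U_{++}-y_+e^{s/2}U_{-+}\bigr),\\
C_-&=\langle\beta|_{s+\eta}\bigl(y_-e^{-s/2}U_{+-}-y_+e^{s/2}e^{-u}U_{--}\bigr).
\end{align*}
Both $R$ and $K$ satisfy $M(u+\pi i)=-\sigma_0^zM(u)\sigma_0^z$. So $C_\pm$ are
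Laurent polynomials in $e^{2u}$. As $u\to\pm\infty$, the entries $U_{++}$ and
$U_{--}$ are $O(e^{(2n+1)|u|})$, while
\begin{equation}\label{asym}
\frac{U_{+-}}{\sh2u\;B_\beta(u)}\to\frac{b^+}2,\qquad
\frac{U_{-+}}{\sh2u\;B_\beta(u)}\to\frac{b^-}2 .
\end{equation}
Thus both sides of (\ref{Aact}) have become rational functions of $e^{2u}$
that are finite at $u=\pm\infty$. By (\ref{half}), the left side has at most
simple poles, at $u=\beta_k$, $0$ and $\frac{\pi i}2$.

Equations (\ref{Ubeta}), (\ref{vf1}) and (\ref{Upi}) give, for $k=1$,
\[
C(\beta_k)=\kappa(\beta_k)a(\beta_k)\;
\ty(s+\beta_k)\otimes\langle\beta^{(k)}|_{s+\eta}.
\]
By symmetry this holds for every $k$. Unitarity of $R$ gives $U(0)=a(0)$ and
$U(\frac{\pi i}2)=ib^za(\frac{\pi i}2)\sigma_0^z$. Hence
\[
C(0)=a(0)\,\ty(s)\otimes\langle\beta|_{s+\eta},\qquad
C(\tfrac{\pi i}2)=-b^za(\tfrac{\pi i}2)\,
\ty(s+\tfrac{\pi i}2)\otimes\langle\beta|_{s+\eta}.
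\]
So the two sides of (\ref{Aact}) have the same residues, and their difference
is constant.

We evaluate the $+$ component of the difference at $u=-\infty$, and the $-$
component at $u=+\infty$. The terms with finite $w$ vanish in these limits. The
terms $w=\pm\infty$ add up to the constant
\[
\tfrac12\bigl(-b^-y_+e^{s/2},\ b^+y_-e^{-s/2}\bigr)
\otimes\langle\beta|_{s+\eta}.
\]
By (\ref{asym}) the left side has the same limits. The difference is
therefore zero.

\section{Determinant Formula}

We prove (\ref{ratio}). Let $n=N-m$, and set
\begin{gather*}
a_I(u)=\prod_{k\in I}\sh(u+\eta\pm\beta_k),\qquad
e_{jk}=\sh(\eta\pm\beta_j\pm\beta_k),\\
\nu(u)=\frac{\sh(2u+\eta)\lambda(-u)}{a(u)}
=\frac{\lambda(u)\lambda(-u)}{L(u)},\\
Y_I[\varphi]=\sum_x\prod_{k\in I}\frac{\nu(x_k)\varphi(x_k)}{\sh2x_k}
\prod_{\substack{j<k\\ j,k\in I}}f(x_j+x_k).
\end{gather*}
With all indices in $I$, we have
\[
\prod_ka_I(x_k)=\sh^n\eta\prod_k\sh(2x_k+\eta)
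\prod_{j<k}\frac{-e_{jk}\,f(x_j+x_k)}{f(-x_j-x_k)} .
\]
It follows that
\begin{equation}\label{B1}
Z_I[\varphi]=c_I\,Y_I[\varphi a/a_I],\qquad
c_I=(-\sh\eta)^n\prod_{\substack{j<k\\ j,k\in I}}(-e_{jk}).
\end{equation}
In the same way $Z[1]=c\,Y[1]$ for the whole chain.

Since $f(x_j+x_k)=[x_k,x_j]/(z_k-z_j)$, the Vandermonde formula gives
\[
Y[\chi]=\frac{\det_{1\le k,l\le N}\ell_k(X^{l-1}\chi)}{\prod_{j<k\le N}(z_k-z_j)},
\qquad
\ell_k(F)=\sum_{x=\pm\beta_k}\frac{\nu(x)F(x)}{\sh2x}.
\]
Put $\omega(w,u)=1/[w,u]+p_w(X(u))$. The conditions defining $G$ are
$\ell_k(\omega(w,\cdot))=0$ for $1\le k\le N$.

From now on $j$ and $k$ run from $1$ to $m$, and
$\chi(u)=\prod_j[\beta_j,u]/[w_j,u]$. We claim that
\begin{equation}\label{B2}
Y[\chi]\,\det\frac1{[w_j,\beta_k]}=Y[1]\,\det\omega(w_j,\beta_k).
\end{equation}
Identities of this type are known for ratios of characteristic polynomials
\cite{FS}. For the proof, consider the two families of $N+m$ functions
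\[
\{X^{l-1}\chi\}_{l\le N}\cup\{1/[w_j,\cdot]\},\qquad
\{X^{l-1}\}_{l\le N}\cup\{\omega(w_j,\cdot)\}.
\]
We have $\chi\to1$ as $X\to\infty$. So each family arises from
$\{X^{l-1}\}\cup\{1/[w_j,\cdot]\}$ by a unitriangular transformation. Evaluate
both families on $\ell_1,\dots,\ell_N$ and at the points
$\beta_1,\dots,\beta_m$. The two resulting matrices have the same determinant.
Both are block triangular, and their determinants are the two sides of
(\ref{B2}).

Next, $\chi(\beta_j)=0$. So only terms with $x_j=-\beta_j$ for all $j\le m$
contribute to $Y[\chi]$. We have
$[\beta_j,x]f(x-\beta_j)=-\sh(x+\eta\pm\beta_j)$ and
$f(w-x)=\sh(w+\eta\pm x)/[w,x]$. Therefore
\begin{equation}\label{B3}
Y[\chi]=\frac{(-1)^{mn}\,Y_I[\varphi a/a_I]}{\prod_ja_I(w_j)}
\prod_j\frac{\nu(-\beta_j)\chi(-\beta_j)}{-\sh2\beta_j}
\prod_{j<k}f(-\beta_j-\beta_k).
\end{equation}
Cauchy's determinant formula gives
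\begin{multline*}
\prod_j\frac{\chi(-\beta_j)}{-\sh2\beta_j}\prod_{j<k}f(-\beta_j-\beta_k)\;
\det\frac1{[w_j,\beta_k]}\\
=(-\sh\eta)^m\,\frac{\prod_{j<k}(-e_{jk})(z_k-z_j)[w_j,w_k]}
{\prod_{j,k}[w_j,\beta_k][w_j,-\beta_k]} .
\end{multline*}
The remaining factors are collected by three identities, which follow directly
from the definitions:
\begin{gather*}
\frac c{c_I}=(-1)^{mn}(-\sh\eta)^m\prod_{j<k}(-e_{jk})
\prod_ja_I(\beta_j)a_I(-\beta_j),\\
\sh^{2m}\eta\prod_{j<k}e_{jk}^2\prod_j\nu(-\beta_j)a_I(\beta_j)a_I(-\beta_j)
=\prod_jL(\beta_j),\\
a_I(w)\prod_k[w,\beta_k][w,-\beta_k]=a(w)\prod_k\sh(w\pm\beta_k).
\end{gather*}
Insert them into (\ref{B1})--(\ref{B3}) and use
$G(w,u)=a(w)\omega(w,u)/L(u)$. The result is (\ref{ratio}).

\end{document}
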